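# The Chern characters of the exceptional groups and the cohomology of EVIII, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Rumynin and Thomas used computer algebra to prove that the smallest representation of an exceptional Lie group generates its rational characteristic classes, and to present the rational cohomology ring of EVIII = E₈/HSpin(16). We prove both results by hand. The first follows from a Frobenius congruence, because almost all exponents of the exceptional groups are prime. The second follows by repeatedly differentiating two relations of low degree. This also gives a much shorter presentation of the ring.

## 1. Introduction

All cohomology is rational. Let $G$ be a compact, simply connected, simple Lie group. Let $u$ be the vector representation if $G$ is classical. For $G_2,F_4,E_6,E_7,E_8$, let $u$ be an irreducible representation of dimension $7,26,27,56,248$ respectively. Put $V(G)=R(G)/(\mathbb Z\oplus I^2)$, where $I$ is the augmentation ideal of the representation ring $R(G)$.

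We reprove the two main results of [JRT]. The first combines their Theorems 4.2.4, 4.3.1, 5.1.1 and 5.2.1.

**Theorem A.** *Suppose that $G$ is not $\mathrm{Spin}(2n)$.*

1. *The classes $\mathrm{ch}_k(u)$, with $k$ running over the degrees of the Weyl group, generate $H^*(BG)$.*
2. *If $K\subset G$ is closed, connected and of maximal rank, then $H^*(G/K)=H^*(BK)/(\mathrm{ch}_k(u|_K):k\ge1)$.*
3. *The images $\psi^ju$ of $u$ under the Adams operations span $V(G)\otimes\mathbb Q$. For an arbitrary element of $R(G)$ in place of $u$, this property is equivalent to 1 and implies 2.*

*For $\mathrm{Spin}(2n)$ the same holds for $u$ together with a half-spin representation.*

The second is their Theorem 8.4.1, which we state in new coordinates. Let $p_k\in H^{4k}(\mathrm{EVIII})$ be the classes induced by the rational Pontryagin classes of $B\mathrm{Spin}(16)$. Define $a,b,c,d$, of dimensions $8,12,16,20$, by
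$$p_2=3a,\qquad p_3=10b,\qquad p_4=7c+\tfrac{15}{8}a^2,\qquad p_5=12d+15ab. \tag{1}$$

**Theorem B.** $H^*(\mathrm{EVIII})=\mathbb Q[a,b,c,d]/(f_{36},f_{40},f_{48},f_{60})$, *where*
$$\begin{aligned}
f_{36}&=6d(a^2+c)+5b(a^3+b^2),\\
f_{40}&=3d^2+c(15b^2-a^3-3ac),\\
f_{48}&=a^6+70a^3b^2+5b^4+120a^2bd+48ad^2-12a^2c^2-8c^3,\\
f_{60}&=d^3+3ac^2d-10bc^3-32b^5.
\end{aligned}$$

The appendix converts these into exactly the relations of [JRT]. For completeness, Section 5 recovers the other two presentations in [JRT] by the same method. These concern EIII and EVI, whose rings were known earlier [TW, N1].

### Previous proofs

The proof of Theorem A in [JRT] uses Magma to decompose exterior powers of $u$. For $E_8$ it goes up to $\lambda^8u$ and ends with a 23-digit determinant.

As a statement about Weyl group invariants, part 1 is older; see Mehta [Meh]. The other proofs I know are also case-by-case computations. Nakagawa [N2] expands the power sums of the roots of $E_8$ up to degree 30, and Mendes [Men] evaluates a determinant by computer. Recently Lübeck [Lü, §5] checked a closely related statement by computing determinants modulo a prime.

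The only proof of Theorem B that I know is the one in [JRT]. It uses Theorem A, the restrictions of all eight fundamental representations of $E_8$ to $\mathrm{Spin}(16)$, the theory of rationally elliptic spaces, and a machine expansion of $\mathrm{ch}(u)$ up to $\mathrm{ch}_{30}$.

### What is new

The theorems are known. The proofs and the short form of the relations are, to my knowledge, new.

* Lemma 1 treats all five exceptional groups at once and expands no power sum beyond the quadratic one. It leaves only three further degrees, none of them for $E_8$, and a single formula settles these.
* The proof of Theorem B is independent of Theorem A. It expands only $\mathrm{ch}_2$, $\mathrm{ch}_8$ and $\mathrm{ch}_{12}$. All other relations come from one derivation of the cohomology ring.

Some of the ideas are borrowed. The eigenvector in Lemma 1 is found by Springer's argument [Sp]. The link between the degrees $2$ and $p+1$ is familiar from the Steenrod operation $\mathcal P^1$; see [HKO] for its action in this setting. Pairing the gradients of invariants is classical [Ar, SYS], and Perelomov [Pe] constructs basic invariants from the two of lowest degree. Our saving comes from differentiating in the quotient ring, where only four variables remain.

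## 2. Standard facts

Let $T\subset G$ be a maximal torus, $W$ the Weyl group, $L$ the coroot lattice and $\ell$ the rank. Identify $S=H^*(BT)$ with the ring of polynomial functions on $L\otimes\mathbb Q$. *Degree* means polynomial degree, which is half the cohomological dimension. If $\mu$ runs over the weights of $u$ with multiplicity, then
$$k!\,\mathrm{ch}_k(u)=s_k:=\sum_\mu\mu^k.$$

**Borel's theorem** [Bo]. We have $H^*(BG)=S^W$. If $K\supset T$ is closed and connected, then $H^*(BK)=A:=S^{W_K}$ and $H^*(G/K)=A/J$. Here $J$ is generated by the homogeneous $W$-invariants of positive degree.

**Chevalley's theorem** [Hu, Ch. 3]. The ring $S^W$ is a polynomial ring on $\ell$ homogeneous *basic invariants*. For the exceptional groups their degrees are as follows.

| $G$ | degrees |
|---|---|
| $G_2$ | 2, 6 |
| $F_4$ | 2, 6, 8, 12 |
| $E_6$ | 2, **5**, 6, 8, **9**, 12 |
| $E_7$ | 2, 6, 8, **10**, 12, 14, 18 |
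| $E_8$ | 2, 8, 12, 14, 18, 20, 24, 30 |

Apart from 2 and the three bold entries, every degree is one more than a prime. An invariant is *decomposable* if it is a polynomial in invariants of lower degree.

**Weights** [Ad, Chs. 7–8]. Let $\sigma$ run over the half-spin weights $\frac12(\pm x_1\pm\dots\pm x_n)$ with an even number of minus signs. In the following table, $K$ is given up to a finite cover.

| $G/K$ | $G$ | $K$ | $n$ | nonzero weights of $u$ | $s_2$ |
|---|---|---|---|---|---|
| EIII | $E_6$ | $\mathrm{Spin}(10)\times \mathrm U(1)$ | 5 | $-4y,\ \ 2y\pm x_i,\ \ \sigma-y$ | $6(p_1+12y^2)$ |
| EVI | $E_7$ | $\mathrm{Spin}(12)\times \mathrm{Sp}(1)$ | 6 | $\pm x_i\pm y,\ \ \sigma$ | $12(p_1+2y^2)$ |
| EVIII | $E_8$ | $\mathrm{Spin}(16)$ | 8 | $\pm x_i\pm x_j\ (i<j),\ \ \sigma$ | $60p_1$ |

Here $p_k$ is the $k$-th elementary symmetric function of the $x_i^2$. Put $e=x_1\cdots x_n$ and $t_k=\sum_i x_i^{2k}$. Thus $p_n=e^2$ and $H^*(B\mathrm{Spin}(2n))=\mathbb Q[p_1,\dots,p_{n-1},e]$.

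The half-spin character formula says that
$$\sum_\sigma\sigma^k=2^{n-1-k}\,k!\,\Big[\prod\cosh x_i+\prod\sinh x_i\Big]_{\text{degree }k}. \tag{2}$$
The Taylor series of $\log\cosh x$ and $\log(\sinh x/x)$ give
$$\begin{aligned}
\prod\cosh x_i&=\exp\Big(\frac{t_1}{2}-\frac{t_2}{12}+\frac{t_3}{45}-\frac{17t_4}{2520}+\frac{31t_5}{14175}-\frac{691t_6}{935550}+\cdots\Big),\\
\prod\sinh x_i&=e\cdot\exp\Big(\frac{t_1}{6}-\frac{t_2}{180}+\cdots\Big).
\end{aligned}$$

## 3. Proof of Theorem A

Let $B(\xi,\eta)=\sum_\mu\mu(\xi)\mu(\eta)$. This is an integral $W$-invariant bilinear form on $L$.

**Lemma 1.** *Let $p$ be a prime not dividing $\det B$, and suppose that $k=p+1$ is a degree of $W$. Then $s_k$ is indecomposable.*

*Proof.* Let $\zeta$ be a primitive $k$-th root of unity. Omit one basic invariant of degree $k$. The other $\ell-1$ have a common zero $v\ne0$ in $L\otimes\mathbb C$. All invariants take the same values at $v$ and $\zeta v$. Invariants of a finite group separate orbits, so $wv=\zeta v$ for some $w\in W$.

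Since $p^2\equiv1\pmod k$, we may replace $w$ by $w^{p^{2j}}$ for large $j$. So we may assume that the order $N$ of $w$ is prime to $p$. The projection onto the $\zeta$-eigenspace of $w$ is
$$\pi=\frac1N\sum_{j=0}^{N-1}\zeta^{-j}w^j\neq0.$$
In a basis of $L$, its entries lie in the ring $\Lambda=\mathbb Z[\zeta,1/N]$, in which $p$ is not a unit.

An invariant $f$ of degree $j$ satisfies $f=\zeta^jf$ on this eigenspace, so it vanishes there if $0<j<k$. Suppose that $s_k$ is decomposable. Then it vanishes there too. Differentiating at $\pi\xi$ in the direction $\pi\eta$ gives
$$\sum_\mu\mu(\pi\xi)^p\,\mu(\pi\eta)=0\qquad(\xi,\eta\in L).$$

Since $\zeta^p=\bar\zeta$, we have $z^p\equiv\bar z\pmod{p\Lambda}$ for every $z\in\Lambda$. Since $w$ preserves $B$, the adjoint of $\bar\pi$ is $\pi$. Therefore
$$0\equiv B(\bar\pi\xi,\pi\eta)=B(\xi,\pi\eta)\pmod{p\Lambda}.$$
As $B$ is invertible modulo $p$, it follows that $\pi\equiv0$. But then $0=\det(1-\pi)\equiv1\pmod{p\Lambda}$, a contradiction. ∎

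**Part 1 for exceptional groups.** The degrees are distinct, so it suffices to show that $s_k$ is indecomposable for each degree $k$. This is clear for $k=2$.

Normalise the invariant form on $L$ so that short coroots have square length 2. For $G_2,F_4,E_6,E_7,E_8$ its determinant is $3,4,3,2,1$, and $B$ is $2,6,6,12,60$ times this form. The last three multiples are read from $s_2$ in the table. For $G_2$ and $F_4$ the nonzero weights are the short roots. Respectively 4 and 12 of these take the value $\pm1$ on a given short coroot, and the rest vanish on it.

Thus the only primes dividing $\det B$ are 2, 3 and, for $E_8$, 5. Lemma 1 therefore covers every degree $k>2$ except the three bold ones.

In those three degrees, the table shows that a decomposable invariant is divisible by $s_2$. Set $y=0$, so that $s_2$ becomes a multiple of $t_1$, and take the part of $s_k$ that is odd in $x_1$. Only $\prod\sinh x_i$ in (2) contributes. Since $k=n$ or $k=n+4$, this part is a nonzero multiple of
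$$e\qquad\text{or}\qquad e\,(t_1^2/72-t_2/180).$$
Neither is divisible by $t_1$, so $s_k$ is indecomposable.

**Part 1 for classical groups.** Newton's identities express the Chern or Pontryagin classes of $u$ in terms of the $s_k$. Only the Euler class of $\mathrm{Spin}(2n)$ is missing, and (2) with $k=n$ supplies it.

**Part 2** follows from part 1 and Borel's theorem.

**Part 3.** Let $Q$ be the space of invariants of positive degree modulo decomposables. Both $Q$ and $V(G)\otimes\mathbb Q$ have dimension $\ell$, since $S^W$ and $R(G)$ are polynomial rings on $\ell$ generators. The Chern character induces a linear map $V(G)\otimes\mathbb Q\to Q$. For $\rho\in R(G)$, it sends $\psi^j\rho$ to $\sum_{k\ge1}j^k[\mathrm{ch}_k\rho]$. By Vandermonde's determinant, these elements have the same span as the classes $[\mathrm{ch}_k\rho]$.

By part 1 the map is onto, so it is an isomorphism. Hence the $\psi^j\rho$ span $V(G)\otimes\mathbb Q$ exactly when the $\mathrm{ch}_k\rho$ generate $S^W$. The same argument applies to a pair of representations. ∎

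## 4. Proof of Theorem B

### 4.1. Relations can be differentiated

Let $q$ be the quadratic invariant $p_1$, $p_1+2y^2$ or $p_1+12y^2$ of $E_8$, $E_7$ or $E_6$. Put $\langle f,g\rangle=\frac14\nabla f\cdot\nabla g$, with gradients taken in the metric $q$. This pairing preserves both $A$ and $S^W$. For homogeneous $f$, Euler's identity gives $\langle q,f\rangle=\frac12(\deg f)f$.

**Lemma 2.** *If $F\in A$ is congruent modulo $qA$ to a $W$-invariant, then $\langle F,\cdot\rangle$ induces a derivation of $H^*(G/K)=A/J$.*

*Proof.* Write $F=F_0+qh$ with $F_0\in S^W$ and $h\in A$. Let $f\in S^W$ be homogeneous of positive degree, hence of degree at least 2. Then
$$\langle F,f\rangle=\langle F_0,f\rangle+q\langle h,f\rangle+\tfrac12(\deg f)hf.$$
The first term is a $W$-invariant without constant term, so all three terms lie in $J$. By the Leibniz rule, $\langle F,J\rangle\subset J$. ∎

The next lemma tells us when we have found enough relations.

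**Lemma 3.** *Let $k_1<\dots<k_\ell$ be the degrees of $W$. Suppose that $\phi_i\in J$ is homogeneous of degree $k_i$ and that $\phi_i\notin(\phi_1,\dots,\phi_{i-1})$ for each $i$. Then the $\phi_i$ generate $J$.*

*Proof.* Let $I_1,\dots,I_\ell$ be basic invariants, and assume inductively that $(\phi_1,\dots,\phi_{i-1})=(I_1,\dots,I_{i-1})$. Modulo this ideal, $\phi_i$ is a scalar multiple of $I_i$ for degree reasons. The scalar is nonzero by hypothesis. ∎

With $p_0=1$ and $p_k=0$ for $k>n$, the pairing is given by
$$\begin{gathered}
\langle p_j,p_k\rangle=\sum_{i=0}^{j-1}(j+k-1-2i)\,p_i\,p_{j+k-1-i},\\
\langle e,p_k\rangle=\tfrac12(n+1-k)\,e\,p_{k-1},\qquad \langle e,e\rangle=\tfrac14p_{n-1}.
\end{gathered}\tag{3}$$
The last two formulas are immediate. For the first, put $P(z)=\prod(1+zx_i^2)$. Logarithmic differentiation gives
$$(z-w)\langle P(z),P(w)\rangle=zw\big(zP'(z)P(w)-wP'(w)P(z)\big).$$
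Comparing coefficients gives $\langle p_j,p_k\rangle=\langle p_{j-1},p_{k+1}\rangle+(k-j+1)p_{j-1}p_k$, and the formula follows by induction on $j$.

### 4.2. The starting relations

Now let $G=E_8$, so that $A=\mathbb Q[p_1,\dots,p_7,e]$ and $p_1\in J$. Modulo $p_1$, Newton's identities read
$$t_2=-2p_2,\quad t_3=3p_3,\quad t_4=2p_2^2-4p_4,\quad t_6=-2p_2^3+6p_2p_4+3p_3^2-6p_6.$$
The roots $\pm x_i\pm x_j$ contribute $2\sum_r\binom{2k}{2r}t_rt_{k-r}-4^kt_k$ to $s_{2k}$, where $t_0=8$. Adding (2), we get, modulo $p_1$,
$$\begin{aligned}
s_8&=(-224t_4+140t_2^2)+(-136t_4+70t_2^2+20160e)\\
&=1440\,F,\qquad\text{where } F:=p_4+\tfrac1{12}p_2^2+14e,\\[1mm]
s_{12}&=(-4064t_6+1980t_2t_4+1848t_3^2)\\
&\quad+(-11056t_6+8415t_2t_4+3696t_3^2-\tfrac{5775}{4}t_2^3-83160et_2)\\
&=42\,(2160p_6+108p_3^2-180p_2p_4+5p_2^3+3960p_2e).
\end{aligned}$$
Thus in $H^*(\mathrm{EVIII})$, with the coordinates (1),
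$$p_1=0,\qquad e=-\tfrac12c-\tfrac3{16}a^2,\qquad p_6=\tfrac92ac+\tfrac{23}{16}a^3-5b^2. \tag{4}$$

### 4.3. The other five relations

In this subsection we compute in $H^*(\mathrm{EVIII})$. By Lemma 2,
$$D=\langle F,\cdot\rangle+b\langle p_1,\cdot\rangle$$
is a derivation of this ring. The second summand serves only to shorten the formulas. By (3),
$$\begin{aligned}
Dp_k&=(k+3)p_{k+3}+\tfrac{7k-5}{2}\,a\,p_{k+1}+(11k-30)\,b\,p_k+7(9-k)\,e\,p_{k-1},\\
De&=\tfrac72p_7+29be.
\end{aligned}\tag{5}$$

In particular $Dp_2=60d+96ab$. Differentiating $F=0$ gives
$$0=Dp_4+\tfrac12a\,Dp_2+14De=56p_7+168ad+105a^2b-280bc,$$
that is,
$$p_7=5bc-3ad-\tfrac{15}8a^2b. \tag{6}$$

Substituting (1), (4) and (6) in (5) gives
$$\begin{aligned}
Dp_3&=20ac,\\
Dp_4&=117ad-42bc+120a^2b,\\
Dp_5&=12a^4+6a^2c-96c^2+300ab^2+300bd,\\
Dp_6&=97abc-126cd-\tfrac{411}4a^2d-42a^3b-180b^3,\\
Dp_7&=-3a^5-75a^2b^2-141abd-26ac^2-\tfrac{71}4a^3c+270b^2c.
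\end{aligned}$$
By (1), the formulas for $Dp_2,\dots,Dp_5$ say that
$$\boxed{\begin{aligned}Da&=20d+32ab,& Db&=2ac,\\ Dc&=6ad-6bc,& Dd&=a^4-2a^2c-8c^2-15ab^2.\end{aligned}}\tag{7}$$

We can now compute $Dp_6$ and $Dp_7$ a second time, by applying (7) to (4) and (6):
$$\begin{aligned}
Dp_6&=97abc+90cd+\tfrac{453}4a^2d+138a^3b,\\
Dp_7&=-3a^5-75a^2b^2-141abd+34ac^2+\tfrac94a^3c-30b^2c-60d^2.
\end{aligned}$$
The two expressions for $Dp_6$ differ by $36f_{36}$, and those for $Dp_7$ differ by $20f_{40}$. Hence $f_{36}=f_{40}=0$.

Applying (7) to $f_{36}$ gives
$$\begin{aligned}
Df_{36}&=6a^6+390a^3b^2+4a^4c-60a^2c^2-48c^3-60ab^2c+684a^2bd-36bcd+276ad^2\\
&=6f_{48}-4af_{40}-6bf_{36}.
\end{aligned}$$
Hence $f_{48}=0$. Applying (7) once more gives
$$\begin{aligned}
Df_{48}&=960d^3+6336abd^2+(216a^5+10440a^2b^2-96a^3c-1392ac^2)\,d\\
&\quad+312a^6b+4920a^3b^3+40a^4bc+40ab^3c-1584a^2bc^2+144bc^3\\
&=-120f_{60}+132bf_{48}+360df_{40}+(36a^3+8ac-900b^2)f_{36}.
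\end{aligned}$$
Hence $f_{60}=0$.

### 4.4. There are no more relations

We apply Lemma 3. The relations (4) and (6) have degrees $2,8,12,14$. They eliminate $p_1,e,p_6,p_7$ in turn, leaving the polynomial ring $\mathbb Q[a,b,c,d]$.

The four $f$'s have the remaining degrees $18,20,24,30$. Clearly $f_{36}\ne0$ and $f_{40}\notin(f_{36})$. At the point
$$(a,b,c,d)=(1,0,-1,\sqrt{2/3})$$
we have $f_{36}=f_{40}=0$, $f_{48}=29$ and $f_{60}=\frac{11}3d\neq0$. So $f_{48}\notin(f_{36},f_{40})$.

In an element of $(f_{36},f_{40},f_{48})$ of dimension 60, the coefficient of $f_{48}$ is a multiple of $b$. Every such element therefore vanishes at this point, so $f_{60}$ is not one of them. Lemma 3 now proves Theorem B. ∎

## 5. The same method for EIII and EVI

This section is not needed for Theorems A and B.

**Proposition 4.** *Put $p_2=24b$. Then $H^*(\mathrm{EIII})=\mathbb Q[y,b]/(h_{18},h_{24})$, where*
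$$h_{18}=3yb^2+216y^5b-208y^9,\qquad h_{24}=b^3+492y^4b^2-5328y^8b+3648y^{12}.$$

*Proof.* Modulo $q=p_1+12y^2$, the table of weights and (2) give
$$\begin{aligned}
s_5&=60e+30yt_2-4320y^5=60(e-yp_2),\\
s_6&=6t_3+180y^2t_2-360ye-1728y^6=18(p_3-8y^2p_2-20ye+768y^6).
\end{aligned}$$
So in cohomology $p_1=-12y^2$, $e=24yb$ and $p_3=96(7y^2b-8y^6)$.

By Lemma 2, $D=-2\langle e-yp_2,\cdot\rangle$ is a derivation of the cohomology ring. It satisfies $Dy=b$ and, by (3),
$$De=4yp_1e-\tfrac12p_4,\qquad Dp_k=2y\big((k+1)p_{k+1}+(k-1)p_1p_k\big)-(6-k)ep_{k-1}.$$
The case $k=2$ gives $Db=192y^3(b-y^4)$. Differentiating $e=24yb$ then gives $p_4=-48(b^2+240y^4b-192y^8)$. Computing $Dp_3/96$ in two ways gives
$$-22yb^2-1296y^5b+1152y^9=14yb^2+1296y^5b-1344y^9,$$
which says that $h_{18}=0$. Finally $Dh_{18}=3h_{24}+252y^3h_{18}$, so $h_{24}=0$.

The first four relations eliminate $p_1,e,p_3,p_4$. Since $y$ divides $h_{18}$ but not $h_{24}$, Lemma 3 applies. ∎

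**Proposition 5.** *Define $a,b,c$ by $p_1=2a$, $p_2=6b-3a^2$ and $p_3=12a^3-48ab-10c$. Put $m=3b^2+54a^2b-13a^4+12ac$. Then $H^*(\mathrm{EVI})=\mathbb Q[a,b,c]/(g_{24},g_{28},g_{36})$, where*
$$\begin{gathered}
g_{24}=3c^2+(48ab-80a^3)c+b^3+123a^2b^2-333a^4b+57a^6,\\
g_{28}=cm,\qquad g_{36}=am^2+2c^2(c+6ab-2a^3).
\end{gathered}$$

*Proof.* Modulo $q=p_1+2y^2$, the table of weights and (2) give
$$\begin{aligned}
s_6&=12t_3-45t_1t_2+\tfrac{39}2t_1^3+360e=36F,\qquad F:=p_3+10e+3ap_2-3a^3,\\
s_8&=-30t_4+\tfrac{35}2(t_2^2+t_1^2t_2)+\tfrac58t_1^4+840et_1=120(p_4-2ap_3+3b^2+14ae).
\end{aligned}$$
Let $D=\langle F,\cdot\rangle$. In cohomology $Da=\frac32F=0$. We therefore omit powers of $a$ from the notation; homogeneity restores them. The two relations become
$$e=c+3b,\qquad p_4=24-138b-3b^2-34c.$$
By (3),
$$\begin{aligned}
Dp_k&=(k+2)p_{k+2}+(5k+3)p_{k+1}+\big((15k-12)b-6k\big)p_k+5(7-k)ep_{k-1},\\
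De&=\tfrac52p_5+(39b-18)e.
\end{aligned}$$
The formula for $Dp_2$, the relation $DF=0$ and the formula for $De$ give, in turn,
$$\begin{aligned}
Db&=48-192b+16b^2-36c,\\
p_5&=-36+180b-6b^2+44c-6bc,\\
Dc&=18m+(24b-16)c.
\end{aligned}$$
The cases $k=4,5$ now read
$$\begin{aligned}
Dp_4&=-1404+9144b-8796b^2-144b^3+2008c-2904bc-144c^2,\\
Dp_5&=1080-6948b+7632b^2-468b^3-1080c+720bc-408b^2c-312c^2.
\end{aligned}$$
Differentiate the expressions for $p_4$ and $p_5$ in terms of $b$ and $c$, and subtract these two values. The results are $48g_{24}$ and $56g_{28}-48g_{24}$. Also
$$Dg_{28}=18g_{36}-12cg_{24}+(60b-52)g_{28}.$$
So all three $g$'s vanish.

The first four relations eliminate $y^2,e,p_4,p_5$. Since $a$ does not divide $g_{28}$, we have $g_{28}\notin(g_{24})$. At $a=1$, $c=0$, the polynomial $g_{28}$ vanishes and $g_{24}$ is a cubic in $b$. There $g_{36}=(3b^2+54b-13)^2$ is the square of an irreducible quadratic, so it has no cubic factor over $\mathbb Q$. Hence $g_{36}\notin(g_{24},g_{28})$, and Lemma 3 applies. ∎

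## Appendix. The relations as printed in [JRT]

For EVIII, the generators $a_8,a_{12},a_{16},a_{20}$ of [JRT] are $p_2,p_3,p_4,p_5$, and the relations are
$$\begin{aligned}
r_{36}={}&275p_2^3p_3-6150p_2^2p_5+5400p_2p_3p_4-756p_3^3-10800p_4p_5,\\
r_{40}={}&275p_2^5+4080p_2^3p_4+945p_2^2p_3^2-26460p_2p_3p_5-25920p_2p_4^2+27216p_3^2p_4+26460p_5^2,\\
r_{48}={}&-225875p_2^6-8037000p_2^4p_4+4233600p_2^3p_3^2-23020200p_2^2p_3p_5\\
&-29160000p_2^2p_4^2+28576800p_2p_3^2p_4-166698000p_2p_5^2+3000564p_3^4\\
&+57153600p_3p_4p_5+46656000p_4^3,\\
r_{60}={}&-2868125p_2^6p_3+22312500p_2^5p_5-36945000p_2^4p_3p_4-3307500p_2^3p_3^3\\
&-390600000p_2^3p_4p_5+222264000p_2^2p_3^2p_5-243000000p_2^2p_3p_4^2+71442000p_2p_3^3p_4\\
&-972405000p_2p_3p_5^2+1360800000p_2p_4^2p_5-18003384p_3^5+1000188000p_3^2p_4p_5\\
&-699840000p_3p_4^3-463050000p_5^3.
\end{aligned}$$
The substitution (1) turns these into
$$\begin{aligned}
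r_{36}&=-151200\,f_{36},\\
r_{40}&=1270080\,f_{40},\\
r_{48}&=2000376000\,(-f_{48}+4af_{40}+4bf_{36}),\\
r_{60}&=200037600000\,\big(2f_{60}-bf_{48}+(4ab-2d)f_{40}+12b^2f_{36}\big).
\end{aligned}$$
This system is triangular with nonzero constant diagonal, so the two ideals are equal.

For EIII, the generators of [JRT, Theorem 8.2.1] are $y$ and $p_2$. Its relations are $192h_{18}$ and $-13824h_{24}$.

For EVI, the generators $a_4,a_8,a_{12}$ of [JRT, Theorem 8.3.1] are $p_1,p_2,p_3$. Its relations are
$$-345600\,g_{24},\qquad -19200\,g_{28},\qquad -9216000\,\big(g_{36}+(b+a^2)g_{28}\big).$$
In the last of these, the printed monomial $a_4^3a_8^2$ has the wrong dimension and must be read as $a_4^3a_{12}^2$.
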